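\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[left=3cm, right=3cm, bottom=3cm, top=2.5cm]{geometry}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\finSet}{\mathcal{F}(G)}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

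\begin{document}

\title[Gibbs measures for amenable groups and countable state spaces]{A short proof of the equivalence of Gibbs notions for amenable groups and countable state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltr\'an, Bissacot, Borsato, and Brice\~no proved that DLR, conformal, Bowen-Gibbs, and equilibrium measures on the full shift $\N^G$ over a countable amenable group agree, under invariance and entropy conditions, for exp-summable potentials with summable variation. We give a short, self-contained proof that needs neither tilings nor the Ornstein-Weiss lemma. First, we construct invariant DLR measures and read off from them the pressure, its infimum rule, and the variational principle. Next, we derive the DLR equations for an equilibrium measure by applying Jensen's inequality to one explicit test function. Finally, the same argument shows that invariant Bowen-Gibbs measures are DLR even if their entropy is infinite, which those authors left open.
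\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Thermal equilibrium of a lattice system can be recognized locally, by the way each finite region responds to its surroundings, or globally, by a balance between entropy and energy. That both criteria select the same homogeneous states is a basic theorem of statistical mechanics, due to Dobrushin \cite{Dob} and to Lanford and Ruelle \cite{LR}. We ask how little is needed to prove it when the sites form a countable amenable group $G$, every site carries a state in $\N$, and the energy comes from a potential $\phi$ on $X=\N^G$.

Four notions are involved. A \emph{DLR measure} has prescribed conditional distributions on finite sets of sites. A \emph{conformal measure}, in the sense of Capocaccia \cite{Cap}, has prescribed Radon-Nikodym derivatives under changes of finitely many coordinates. A \emph{Bowen-Gibbs measure}, named after \cite{Bow}, gives each cylinder its Boltzmann weight, here up to a subexponential factor. An \emph{equilibrium measure} maximizes $h(\mu)+\int\phi\,d\mu$ among invariant measures.

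In dimension one, the theory for countable state spaces was developed by Sarig \cite{Sar} and by Mauldin and Urba\'nski \cite{MU}, among others. For $G=\Z^d$, the four notions are compared by Keller \cite{Kel} for finite state spaces and by Muir \cite{Mui1,Mui2} for countable ones. On amenable groups, the theorem for interactions goes back to Moulin Ollagnier and Pinchon (see \cite{MO}) and to Tempelman \cite{Tem}. Barbieri, G\'omez, Marcus, and Taati \cite{BGMT} extended it to finite alphabets with hard constraints, and Borsato and MacDonald \cite{BM} compared DLR and conformal measures on subshifts over groups.

The result that concerns us is due to Beltr\'an, Bissacot, Borsato, and Brice\~no \cite[\S 5]{BBBB}. For an exp-summable potential with summable variation on $\N^G$, they show that DLR and conformal measures are the same, that invariant ones exist, that they are Bowen-Gibbs, that invariant Bowen-Gibbs measures of finite Shannon entropy are equilibrium measures, and that equilibrium measures are DLR. To construct the pressure, they use a Shearer inequality for partition functions, the Ornstein-Weiss lemma, and two nested tilings supplied by \cite{DHZ}. For the last implication they use a further tiling to adapt the argument of \cite[Theorem 15.37]{Geo}. That argument proceeds by telescoping relative entropies, converting a small increment into an $L^1$ bound on densities, and approximating with the help of uniform quasilocality.

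Our contribution is a short proof of all these statements (Theorem \ref{thm:main}). Its outside inputs are Prokhorov's theorem, Jensen's inequality, and the elementary properties of Shannon entropy. Two changes account for the saving. The first is to construct DLR measures \emph{before} the pressure. Their cylinder probabilities already encode the partition function, so the existence of the pressure, the infimum rule, the approximation by finite alphabets, and the variational principle all come from one closed chain of inequalities. The second is a direct proof of the hard implication. For each DLR equation we write down a local function $f$ whose conditional exponential moment is at most $1$. Disjoint translates of $f$ can be integrated out one at a time, and Jensen's inequality then gives $\int f\,d\mu\le 0$ for any equilibrium measure $\mu$. In the limit, this is the DLR equation. There is no telescoping or estimate on densities, no perturbed measure has to be built as in \cite{BGMT}, and continuity of the specification suffices. The argument also answers the question in the remark opening \cite[\S 5]{BBBB}: to pass from Bowen-Gibbs to DLR, finite entropy is not needed, but invariance is.

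Several ingredients are borrowed. Passing through zero specific relative entropy is the strategy of F\"ollmer \cite{Fol} and Georgii \cite{Geo}. Separated families of translates are used for the Lanford-Ruelle theorem in \cite{BGMT}. Our use of Jensen's inequality is the entropy inequality of Donsker and Varadhan \cite{DV}, which Chazottes and Redig \cite{CR} combine with exponential moment bounds to prove uniqueness of equilibrium states. A priori measures and averages of finite-volume Gibbs distributions are standard tools \cite{Geo}, Lemma \ref{lem:entropy} is Shearer's argument as in \cite{DFR}, and \S\ref{sec:conformal} and \S\ref{sec:BGeq} are condensed forms of the arguments in \cite{Mui2,BBBB}.

Section \ref{sec:prelim} fixes notation and reduces the hypotheses on $\phi$ to one inequality. Section \ref{sec:spec} treats the specification and constructs invariant DLR measures, from which Section \ref{sec:pressure} obtains the pressure. Section \ref{sec:equiv} states and proves the main theorem, and Section \ref{sec:final} examines its hypotheses.

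\section{Preliminaries}\label{sec:prelim}

\subsection{Amenable groups and entropy}

Throughout, $G$ is a countably infinite amenable group, $\N=\{0,1,\dots\}$, and $X=\N^G$ carries the product topology and the action $(g\cdot x)_k=x_{kg}$. We write $\cF(\cdot)$ for the collection of nonempty finite subsets of a set. For $F\in\finSet$ and $w\in X_F:=\N^F$, the {\bf cylinder} $[w]$ is $\{x: x_F=w\}$, and $wx_{F^c}$ is the configuration equal to $w$ on $F$ and to $x$ elsewhere. For $a\in\N$ we set $[a]=\{x:x_{1_G}=a\}$, and $\zero$ is the constant configuration $0$. The coordinates in $E\subseteq G$ generate a $\sigma$-algebra $\cB_E$. If $f$ is $\cB_E$-measurable, then $f\circ g$ is $\cB_{Eg}$-measurable. The Borel probability measures form the set $\cM(X)$, the invariant ones form $\cM_G(X)$, and $\mu(f)$ means $\int f\,d\mu$.

A set $F\in\finSet$ is {\bf $(K,\delta)$-invariant} if $|KF\triangle F|<\delta|F|$. We write $\lim_{F\to G}\varphi(F)=L$ if for each $\epsilon>0$ there are $K\in\finSet$ and $\delta>0$ such that $|\varphi(F)-L|<\epsilon$ on all $(K,\delta)$-invariant sets. Equivalently, $\varphi(F_n)\to L$ along every {\bf F{\o}lner sequence}, meaning that $|sF_n\triangle F_n|/|F_n|\to0$ for all $s\in G$. Amenability says that such sequences exist. The symbol $o(|F|)$ always refers to this limit. With $\Int_K(F)=\{g: Kg\subseteq F\}$, a union bound over the elements of $K\in\finSet$ gives
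\begin{equation}\label{eq:folner}
|KF|=|F|+o(|F|)\qquad\text{and}\qquad |F\setminus\Int_K(F)|=o(|F|).
\end{equation}

For $\mu\in\cM(X)$, let $H_F(\mu)=-\sum_{w\in X_F}\mu([w])\log\mu([w])$ and $H(\mu)=H_{\{1_G\}}(\mu)$.

\begin{lemma}\label{lem:entropy}
If $\mu\in\cM_G(X)$ and $H(\mu)<\infty$, then the {\bf entropy} $h(\mu):=\lim_{F\to G}H_F(\mu)/|F|$ exists and equals $\inf_{E\in\finSet}H_E(\mu)/|E|$.
\end{lemma}

\begin{proof}
Order $F$ and let $\eta_k$ be the conditional entropy of $x_k$ given the earlier coordinates in $F$, so that $\sum_{k\in F}\eta_k=H_F(\mu)$. By invariance, the chain rule, and the fact that conditioning lowers entropy,
\[
H_E(\mu)=H_{Eg}(\mu)\ge H_{Eg\cap F}(\mu)\ge\sum_{k\in Eg\cap F}\eta_k\qquad\text{for } g\in E^{-1}F.
\]
Each $k\in F$ lies in $Eg$ for exactly $|E|$ values of $g$, so summing gives $|E^{-1}F|\,H_E(\mu)\ge|E|\,H_F(\mu)$. By \eqref{eq:folner}, $\limsup_{F\to G}H_F(\mu)/|F|\le H_E(\mu)/|E|$ for every $E$.
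\end{proof}

\subsection{Potentials and variations}

Fix finite sets $\emptyset=E_0\subsetneq E_1=\{1_G\}\subsetneq E_2\subsetneq\cdots$ with union $G$. For a {\bf potential} $\phi\colon X\to\R$, put $\delta_E(\phi)=\sup\{|\phi(x)-\phi(y)|:x_E=y_E\}$ and $\phi_F=\sum_{g\in F}\phi\circ g$. Its {\bf partition function} is
\[
Z_F(\phi)=\sum_{w\in X_F}\exp\big(\sup\phi_F([w])\big).
\]
As in \cite{BBBB}, we assume from now on that $\phi$ is {\bf exp-summable} and has {\bf summable variation}:
\[
Z_{\{1_G\}}(\phi)<\infty\qquad\text{and}\qquad\sum_{m\ge1}|E_{m+1}\setminus E_m|\,\delta_{E_m}(\phi)<\infty.
\]
These assumptions enter only through the following lemma.

\begin{lemma}\label{lem:split}
There are a strictly positive probability vector $\lambda$ on $\N$ and a function $c\colon G\to[0,\infty)$ with $\|c\|:=\sum_g c(g)<\infty$ such that $\psi(x):=\phi(x)-\log\lambda(x_{1_G})$ satisfies
\begin{equation}\label{eq:lip}
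|\psi(g\cdot x)-\psi(g\cdot y)|\le\sum_{k:\,x_k\ne y_k}c(kg^{-1})\qquad\text{for all } x,y\in X \text{ and } g\in G.
\end{equation}
In particular, $\psi$ is bounded and continuous, and $\phi$ is bounded above.
\end{lemma}

\begin{proof}
Take $\lambda(a)=e^{\sup\phi([a])}/Z_{\{1_G\}}(\phi)$, so that $\psi$ ranges in an interval of length $\delta_{E_1}(\phi)$. Take $c(1_G)=\delta_{E_1}(\phi)$, and $c(k)=\delta_{E_m}(\phi)$ for $k\in E_{m+1}\setminus E_m$ and $m\ge1$. Then $\|c\|<\infty$. If $x\ne y$, let $m\ge0$ be the largest index with $x_{E_m}=y_{E_m}$ and pick $k\in E_{m+1}\setminus E_m$ with $x_k\neq y_k$. Whether $m=0$ or $m\geq 1$, we have $|\psi(x)-\psi(y)|\le c(k)$. This is \eqref{eq:lip} for $g=1_G$, and the general case follows by translation.
\end{proof}

We set $M=e^{2\|c\|}$ and $\lambda^F(w)=\prod_{k\in F}\lambda(w_k)$. All boundary effects will be measured by
\[
b(F):=\sum_{g\in F,\ k\notin F}c(kg^{-1})+\sum_{g\notin F,\ k\in F}c(kg^{-1})=\sum_{s\in G}c(s)\,|sF\triangle F|.
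\]
Since $|sF\triangle F|/|F|$ is at most $2$ and tends to $0$, dominated convergence gives $b(F)=o(|F|)$.

\section{Permutations and specifications}\label{sec:spec}

This section collects what we need about local changes of a configuration. It uses nothing about $\N$ except that it is a countable set with a marked letter $0$. It therefore applies equally to $A^G$ for any $A\in\cF(\N)$, since the restriction of $\phi$ satisfies Lemma \ref{lem:split} with $\lambda$ renormalized and the same $c$.

\subsection{Coordinate-wise permutations}

Let $K\in\finSet$. By \eqref{eq:lip}, the $g$-th term of the series
\[
U_K(x):=\sum_{g\in G}\big[\psi(g\cdot x)-\psi(g\cdot(\zero_Kx_{K^c}))\big]
\]
is at most $\sum_{k\in K}c(kg^{-1})$ in absolute value. Hence $U_K$ is continuous, and $U_K$ and all its partial sums are bounded in absolute value by $|K|\|c\|$. If $x$ and $y$ agree outside $K$, their energy difference is thus an absolutely convergent series:
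\begin{equation}\label{eq:cocycle}
\Phi(x,y):=\sum_{g\in G}\big[\phi(g\cdot x)-\phi(g\cdot y)\big]=\log\frac{\lambda^K(x_K)}{\lambda^K(y_K)}+U_K(x)-U_K(y).
\end{equation}
The series does not involve $K$, and $\Phi(g\cdot x,g\cdot y)=\Phi(x,y)$.

Let $\cE_{K,A}$ consist of the maps $\tau\colon X\to X$ that apply, at each site of $K$, some permutation of $\N$ supported in $A\in\cF(\N)$, and leave the other sites alone. For such $\tau$,
\[
\phi_*^\tau(x):=\lim_{m\to\infty}\big[\phi_{E_m}(\tau^{-1}x)-\phi_{E_m}(x)\big]=\Phi(\tau^{-1}x,x).
\]

\subsection{Specifications}

The {\bf Gibbsian specification} of $\phi$ is given, for $K\in\finSet$ and Borel $B$, by
\begin{equation}\label{eq:spec}
\gamma_K(B,x)=\lim_{m\to\infty}\frac{\sum_{w\in X_K}\exp(\phi_{E_m}(wx_{K^c}))\one_B(wx_{K^c})}{\sum_{v\in X_K}\exp(\phi_{E_m}(vx_{K^c}))}.
\end{equation}
We write $\gamma_Kf(x)=\int f(y)\,\gamma_K(dy,x)$ and $(\mu\gamma_K)(f)=\mu(\gamma_Kf)$.

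\begin{proposition}\label{prop:spec}
The limit \eqref{eq:spec} exists. It is the probability measure on $\{wx_{K^c}:w\in X_K\}$ with
\begin{equation}\label{eq:weights}
\gamma_K([w],x)=\frac{\lambda^K(w)\,e^{U_K(wx_{K^c})}}{\sum_{v\in X_K}\lambda^K(v)\,e^{U_K(vx_{K^c})}}.
\end{equation}
Moreover:
\begin{enumerate}
\item[a)] $0<\gamma_K([w],x)\le M^{|K|}\lambda^K(w)$, and $\gamma_Kf$ is continuous if $f$ is bounded and continuous;
\item[b)] $\gamma_K([w],x)/\gamma_K([v],x)=\exp\Phi(wx_{K^c},vx_{K^c})$ for all $v,w\in X_K$;
\item[c)] $\gamma_F\gamma_K=\gamma_F$ if $K\subseteq F$, and $\gamma_{Kg}(f\circ g)=(\gamma_Kf)\circ g$ for all $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Once $E_m\supseteq K$, cancelling a factor independent of $w$ turns the weight of $w$ in \eqref{eq:spec} into $\lambda^K(w)$ times the exponential of a partial sum of $U_K(wx_{K^c})$. The bound $|K|\|c\|$ and dominated convergence give \eqref{eq:weights} and a). Part b) is \eqref{eq:cocycle}.

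The ratios in b) determine $\gamma_K(\cdot,x)$. Conditioning $\gamma_F(\cdot,x)$ on $y_{K^c}$ does not change ratios, so it produces $\gamma_K(\cdot,y)$. Likewise, as $\Phi$ is invariant, $g$ carries $\gamma_{Kg}(\cdot,x)$ to $\gamma_K(\cdot,g\cdot x)$. This proves c).
\end{proof}

\begin{definition}
A measure $\mu\in\cM(X)$ is a {\bf DLR measure} if $\mu(B\,|\,\cB_{K^c})=\gamma_K(B,\cdot)$ holds $\mu$-almost surely for each $K\in\finSet$ and each Borel set $B$.
\end{definition}

The function $\gamma_Kf$ is $\cB_{K^c}$-measurable, and $\cB_{K^c}$-measurable factors can be pulled out of $\gamma_K$. So $\mu$ is DLR exactly when $\mu\gamma_K=\mu$ for all $K$.

\begin{proposition}\label{prop:cyl}
For all $F\in\finSet$ and $x,y\in X$, we have $|\log\gamma_F([x_F],y)-\phi_F(x)+\log Z_F(\phi)|\le2b(F)$. Consequently, every DLR measure $\nu$ satisfies
\begin{equation}\label{eq:cyl}
\big|\log\nu([x_F])-\phi_F(x)+\log Z_F(\phi)\big|\le2b(F)\qquad\text{for all } x\in X.
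\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:weights}, $\gamma_F([w],y)=e^{u(w)}/\sum_ve^{u(v)}$, where
\[
u(w)=\phi_F(wy_{F^c})+\sum_{g\notin F}\big[\psi(g\cdot(wy_{F^c}))-\psi(g\cdot(\zero_Fy_{F^c}))\big].
\]
Let $x\in[w]$. By \eqref{eq:lip}, the first double sum defining $b(F)$ bounds $|\phi_F(wy_{F^c})-\phi_F(x)|$, and the second bounds the series above. Thus $|u(w)-\phi_F(x)|\le b(F)$ for all $x\in[w]$, and hence also $|\log\sum_ve^{u(v)}-\log Z_F(\phi)|\le b(F)$. This proves the first claim. The second follows from $\nu([x_F])=\int\gamma_F([x_F],y)\,d\nu(y)$.
\end{proof}

\subsection{Existence of DLR measures}

We use Prokhorov's theorem \cite{Bil}: a tight sequence of Borel probability measures on a metric space has a weakly convergent subsequence.

\begin{theorem}\label{thm:exist}
There is a $G$-invariant DLR measure for $\phi$.
\end{theorem}

\begin{proof}
Take a F{\o}lner sequence $\{F_n\}_n$ and set
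\[
\mu_n=\frac1{|F_n|}\sum_{g\in F_n}g_*\gamma_{F_n}(\cdot,\zero)=\frac1{|F_n|}\sum_{g\in F_n}\gamma_{F_ng^{-1}}(\cdot,\zero).
\]
For $a\ne0$ we have $\gamma_F(\{x:x_k=a\},\zero)\le M\lambda(a)$. Indeed, the left side vanishes if $k\notin F$, and if $k\in F$ we use $\gamma_F=\gamma_F\gamma_{\{k\}}$ and Proposition \ref{prop:spec} a). Choosing finite sets $A_k\ni0$ with $\sum_{k\in G}M\lambda(\N\setminus A_k)<\epsilon$, we see that every $\mu_n$ gives mass above $1-\epsilon$ to the compact set $\prod_kA_k$. So some subsequence converges weakly to a measure $\nu\in\cM(X)$.

Let $f$ be continuous with $|f|\le1$. The first expression for $\mu_n$ gives $|\mu_n(f\circ s)-\mu_n(f)|\le|sF_n\triangle F_n|/|F_n|$, so $\nu$ is invariant. In the second expression, $\gamma_K$ fixes each term with $g\in\Int_K(F_n)$, so
\[
|\mu_n(\gamma_Kf)-\mu_n(f)|\le2|F_n\setminus\Int_K(F_n)|/|F_n|\longrightarrow0.
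\]
Since $\gamma_Kf$ is bounded and continuous, $\nu\gamma_K=\nu$.
\end{proof}

\section{Pressure}\label{sec:pressure}

The {\bf pressure} is $p(\phi)=\lim_{F\to G}\frac1{|F|}\log Z_F(\phi)$, provided that the limit exists. For $A\in\cF(\N)$, we denote by $Z_F(A,\phi)$ and $p(A,\phi)$ the partition function and the pressure of the restriction of $\phi$ to $A^G$. We also set
\[
P(\phi)=\sup\big\{h(\mu)+\mu(\phi):\mu\in\cM_G(X),\ \mu(\phi)>-\infty\big\}.
\]
The goal of this section is the following result.

\begin{theorem}\label{thm:pressure}
The limits $p(\phi)$ and $p(A,\phi)$ exist and are finite, and
\[
p(\phi)=\sup_{A\in\cF(\N)}p(A,\phi)=P(\phi)=\inf_{E\in\finSet}\frac1{|E|}\log Z_E(\phi).
\]
\end{theorem}

We first record the Gibbs inequality, which also shows that $h(\mu)$ is defined in the formula for $P(\phi)$.

\begin{lemma}\label{lem:gibbs}
If $\mu\in\cM_G(X)$ and $\mu(\phi)>-\infty$, then $H_E(\mu)+|E|\mu(\phi)\le\log Z_E(\phi)$ for all $E\in\finSet$. In particular, $H_E(\mu)<\infty$.
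\end{lemma}

\begin{proof}
The numbers $q(w)=\exp(\sup\phi_E([w]))/Z_E(\phi)$ sum to $1$. Summing $-z\log z\le-z\log q(w)+q(w)-z$ over $w$, with $z=\mu([w])$, gives
\[
H_E(\mu)\le-\sum_w\mu([w])\log q(w)\le\log Z_E(\phi)-\mu(\phi_E).\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:pressure})]
For $A\in\cF(\N)$, let $\nu_A$ be an invariant DLR measure on $A^G$. Integrating \eqref{eq:cyl} for this system against $\nu_A$ yields
\[
\big|H_F(\nu_A)+|F|\nu_A(\phi)-\log Z_F(A,\phi)\big|\le2b(F).
\]
So $p(A,\phi)$ exists and equals $h(\nu_A)+\nu_A(\phi)\in\R$. Together with Lemmas \ref{lem:entropy} and \ref{lem:gibbs}, this gives
\begin{equation}\label{eq:chain}
\sup_Ap(A,\phi)\le P(\phi)\le\inf_E\frac{\log Z_E(\phi)}{|E|}\le\liminf_{F\to G}\frac{\log Z_F(\phi)}{|F|}.
\end{equation}

To close the chain, let $\nu$ be a DLR measure on $X$ and take $A$ so large that $\theta:=M\lambda(\N\setminus A)<1$. Given all other coordinates, each coordinate lies in $A$ with $\nu$-probability at least $1-\theta$, by Proposition \ref{prop:spec} a). Using this at the sites of $F$ one after another, and then \eqref{eq:cyl} with $x\in A^G$, we get
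\[
(1-\theta)^{|F|}\le\sum_{w\in A^F}\nu([w])\le e^{2b(F)}\,\frac{Z_F(A,\phi)}{Z_F(\phi)}.
\]
Hence $\limsup_{F\to G}\frac1{|F|}\log Z_F(\phi)\le p(A,\phi)-\log(1-\theta)$. Since $\theta\to0$ as $A\uparrow\N$, the limit exists and equality holds throughout \eqref{eq:chain}. It is at most $\log Z_{\{1_G\}}(\phi)<\infty$.
\end{proof}

\begin{remark}
In \cite[\S 3]{BBBB} the pressure is constructed for exp-summable $\phi$ that only satisfy $\delta_{E_1}(\phi)<\infty$ and $\delta_{E_m}(\phi)\to0$. Theorem \ref{thm:pressure} extends to these at once. Such a $\phi$ is the uniform limit of the potentials $x\mapsto\phi(x_{E_m}\zero_{E_m^c})$, which satisfy our assumptions, and $\frac1{|F|}\log Z_F(\phi)$, $\frac1{|F|}\log Z_F(A,\phi)$, and $P(\phi)$ are $1$-Lipschitz in $\phi$ for the uniform distance.
\end{remark}

\section{Equivalences of the four notions}\label{sec:equiv}

We now define the remaining notions and prove the implications in the diagram below. The only step that requires a further idea is in \S\ref{sec:key}.
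\[
\xymatrix@C=11em@R=4em{
\text{DLR} \ar@{<=>}[r] \ar@<-1.2ex>@{=>}[d] & \text{Conformal}\\
\text{Bowen-Gibbs} \ar@<-1.2ex>@{=>}[u]_{\text{ if invariant}} \ar@{=>}[r]_{\text{if invariant and } H(\mu)<\infty} & \text{Equilibrium} \ar@{=>}[lu]
}
\]

\subsection{Definitions and main theorem}

The following definitions are those of \cite{BBBB}.

\begin{definition}
A measure $\mu\in\cM(X)$ is:
\begin{itemize}
\item a {\bf conformal measure} if $d(\mu\circ\tau^{-1})/d\mu=\exp(\phi_*^\tau)$ for all $K\in\finSet$, $A\in\cF(\N)$, and $\tau\in\cE_{K,A}$;
\item a {\bf Bowen-Gibbs measure} if, for some $p\in\R$,
\begin{equation}\label{eq:BG}
\sup_{x\in X}\big|\log\mu([x_F])-\phi_F(x)+p|F|\big|=o(|F|);
\end{equation}
\item an {\bf equilibrium measure} if it is $G$-invariant, $\mu(\phi)>-\infty$, and $h(\mu)+\mu(\phi)=P(\phi)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite amenable group, and let $\phi\colon\N^G\to\R$ be exp-summable with summable variation. Then:
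\begin{enumerate}
\item[i)] a $G$-invariant DLR measure exists;
\item[ii)] the DLR measures are precisely the conformal measures;
\item[iii)] every DLR measure is Bowen-Gibbs, and every Bowen-Gibbs measure has $p=p(\phi)$;
\item[iv)] every $G$-invariant Bowen-Gibbs measure with $H(\mu)<\infty$ is an equilibrium measure;
\item[v)] every equilibrium measure, and every $G$-invariant Bowen-Gibbs measure, is DLR.
\end{enumerate}
In particular, the four notions coincide for $G$-invariant measures with $H(\mu)<\infty$.
\end{theorem}

Part i) is Theorem \ref{thm:exist}. Each of the other parts has its own subsection.

\subsection{DLR and conformal measures coincide}\label{sec:conformal}

\begin{proof}[Proof (of Theorem \ref{thm:main} ii))]
Fix $K\in\finSet$. For $w\in X_K$, abbreviate $\gamma_K([w],\cdot)$ to $\gamma_w$ and define a measure on $\cB_{K^c}$ by $\mu_w(B)=\mu([w]\cap B)$. The DLR condition at $K$ reads
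\begin{equation}\label{eq:dlrK}
\mu_w=\gamma_w\sum_{v\in X_K}\mu_v\qquad\text{for all } w\in X_K.
\end{equation}
Suppose that $\tau\in\cE_{K,A}$ and $\tau^{-1}([v])=[w]$. The Borel subsets of $[v]$ are the sets $[v]\cap B$ with $B\in\cB_{K^c}$, and $\tau^{-1}([v]\cap B)=[w]\cap B$. Also, $\exp(\phi_*^\tau)=\gamma_w/\gamma_v$ on $[v]$, by Proposition \ref{prop:spec} b). Every pair $v,w$ arises in this way, by transposing $v_k$ and $w_k$ at each site $k\in K$. Conformality for the set $K$ therefore reads
\begin{equation}\label{eq:confK}
\gamma_v\,\mu_w=\gamma_w\,\mu_v\qquad\text{for all } v,w\in X_K.
\end{equation}
Clearly \eqref{eq:dlrK} implies \eqref{eq:confK}, and summing \eqref{eq:confK} over $v$ gives \eqref{eq:dlrK}.
\end{proof}

\subsection{From DLR to Bowen-Gibbs measures}

\begin{proof}[Proof (of Theorem \ref{thm:main} iii))]
We know that $b(F)=o(|F|)$ and $\log Z_F(\phi)=p(\phi)|F|+o(|F|)$, so \eqref{eq:cyl} gives \eqref{eq:BG} with $p=p(\phi)$. Next, if any $\mu$ satisfies \eqref{eq:BG}, then $\mu([w])=\exp(\sup\phi_F([w])-p|F|+o(|F|))$ uniformly in $w\in X_F$. Summing over $w$ shows that $p=p(\phi)$.
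\end{proof}

Proposition \ref{prop:cyl} gives the same estimate for the conditional probabilities of a DLR measure, uniformly in the boundary condition.

\subsection{From Bowen-Gibbs to equilibrium measures}\label{sec:BGeq}

\begin{proof}[Proof (of Theorem \ref{thm:main} iv))]
Since $H_F(\mu)\le|F|H(\mu)<\infty$, the function $x\mapsto\log\mu([x_F])$ is $\mu$-integrable. By \eqref{eq:BG}, so is $\phi_F$ for sufficiently invariant $F$. As $\phi$ is bounded above and $\mu$ is invariant, $|F|\mu(\phi)=\mu(\phi_F)>-\infty$. Integrating the estimate \eqref{eq:BG} and dividing by $|F|$ gives $h(\mu)+\mu(\phi)=p(\phi)$, which equals $P(\phi)$ by Theorem \ref{thm:pressure}.
\end{proof}

\subsection{Back to DLR measures}\label{sec:key}

Fix a DLR measure $\nu$. It charges every cylinder, by \eqref{eq:cyl}. For $\mu\in\cM(X)$, define the {\bf relative entropy}
\[
H_F(\mu|\nu)=\mu(\ell_F)\in[0,\infty],\qquad\text{where}\quad\ell_F(x)=\log\frac{\mu([x_F])}{\nu([x_F])}.
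\]

\begin{proposition}\label{prop:key}
If $\mu\in\cM_G(X)$ and $H_F(\mu|\nu)=o(|F|)$, then $\mu$ is a DLR measure.
\end{proposition}

\begin{proof}
Fix $K\in\finSet$, a cylinder $C$, a number $t>0$, and a set $W\in\finSet$ that contains $K$ and the sites defining $C$. Put
\[
r_W(x)=\sup\{\gamma_K(C,y):y_W=x_W\}\qquad\text{and}\qquad f=t\one_C-(e^t-1)\,r_W.
\]
The function $f$ is bounded and depends only on $x_W$, while $r_W$ does not depend on $x_K$. Since $\gamma_K(C,\cdot)\le r_W$ and $1+z\le e^z$,
\begin{equation}\label{eq:moment}
\gamma_K(e^f)=e^{-(e^t-1)r_W}\big(1+(e^t-1)\gamma_K(C,\cdot)\big)\le1.
\end{equation}

Given $F$, take a maximal set $S\subseteq\Int_W(F)$ such that the translates $Ws$, $s\in S$, are pairwise disjoint. By maximality $\Int_W(F)\subseteq W^{-1}WS$, so \eqref{eq:folner} gives $|S|\ge|F|/(2|W|^2)$ for sufficiently invariant $F$. The function $u=\sum_{s\in S}f\circ s$ depends only on $x_F$, and we claim that $\nu(e^u)\le1$. For $s\in S$, the other summands of $u$ do not involve the coordinates in $Ks$. So $\nu=\nu\gamma_{Ks}$, Proposition \ref{prop:spec} c), and \eqref{eq:moment} give
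\[
\nu(e^u)=\nu\big(e^{u-f\circ s}\,\gamma_{Ks}(e^{f\circ s})\big)\le\nu\big(e^{u-f\circ s}\big).
\]
Removing the summands one by one proves the claim. Now invariance of $\mu$ and Jensen's inequality yield
\[
|S|\,\mu(f)-H_F(\mu|\nu)=\mu(u-\ell_F)\le\log\mu\big(e^{u-\ell_F}\big)\le\log\nu(e^u)\le0.
\]
Dividing by $|S|$ and letting $F\to G$, we obtain $\mu(f)\le0$, that is, $t\,\mu(C)\le(e^t-1)\,\mu(r_W)$.

Letting $t\downarrow0$ gives $\mu(C)\le\mu(r_W)$. As $W\uparrow G$, the functions $r_W$ decrease pointwise to the continuous function $\gamma_K(C,\cdot)$, so $\mu(C)\le(\mu\gamma_K)(C)$. The cylinders on a given finite set partition $X$ and both measures have mass $1$, so equality holds for every $C$. Thus $\mu\gamma_K=\mu$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main} v))]
By part iii), $\log\nu([x_F])=\phi_F(x)-p(\phi)|F|+o(|F|)$ uniformly in $x$. If $\mu$ is Bowen-Gibbs, it satisfies the same estimate, so $\sup|\ell_F|=o(|F|)$. If $\mu$ is an equilibrium measure, then $H_F(\mu)<\infty$ by Lemma \ref{lem:gibbs}, and $h(\mu)+\mu(\phi)=p(\phi)$ by Theorem \ref{thm:pressure}, so
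\[
H_F(\mu|\nu)=-H_F(\mu)-|F|\mu(\phi)+p(\phi)|F|+o(|F|)=o(|F|).
\]
In both cases Proposition \ref{prop:key} applies.
\end{proof}

\section{Final considerations}\label{sec:final}

We close by looking at the role of each hypothesis in Theorem \ref{thm:main}.

\subsection{Finite entropy}

Whether the entropy condition holds depends only on the potential, as observed in \cite[\S 5.5]{BBBB} following \cite{MU}. Combined with part v), this gives a complete picture for invariant measures.

\begin{corollary}
The $G$-invariant DLR, conformal, and Bowen-Gibbs measures form one and the same nonempty set. If $\sum_a\sup\phi([a])\,e^{\sup\phi([a])}>-\infty$, this is the set of equilibrium measures. Otherwise there are no equilibrium measures.
\end{corollary}

\begin{proof}
The first claim is contained in Theorem \ref{thm:main}. Let $\mu$ be Bowen-Gibbs, and apply \eqref{eq:BG} to one sufficiently invariant set $F\ni1_G$. Since $\psi$ is bounded, $\mu([w])/\lambda^F(w)$ is bounded away from $0$ and $\infty$, and hence so is $\mu([a])/\lambda(a)$. Thus $H(\mu)<\infty$ if and only if $\sum_a\lambda(a)\log\lambda(a)>-\infty$, which is the stated condition. Now use parts iv) and v), together with Lemma \ref{lem:gibbs}.
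\end{proof}

The second case does occur: take $\phi(x)=\log\lambda(x_{1_G})$ with $\lambda(a)$ proportional to $(a+2)^{-1}\log^{-2}(a+2)$.

\subsection{Invariance}

For every $\phi$ there are Bowen-Gibbs measures that are not DLR. Let $\nu$ be DLR, and let $\mu$ have density proportional to $1+\one_{[0]}$ with respect to $\nu$. This density lies in $[\frac12,2]$, and $|F|\to\infty$ as $F\to G$, so $\mu$ inherits \eqref{eq:BG} from $\nu$. However, for $K=\{1_G\}$, $v=0$, and $w=1$, the two sides of \eqref{eq:confK} differ by a factor of $2$.

\subsection{Regularity of the potential}

We used only the conclusion of Lemma \ref{lem:split}. Theorems \ref{thm:pressure} and \ref{thm:main} therefore hold for every $\phi(x)=\log\lambda(x_{1_G})+\psi(x)$ in which $\lambda$ is a strictly positive probability vector, $\psi$ is continuous, and the single-site oscillations
\[
c(k)=\sup\{|\psi(x)-\psi(y)|:x_{G\setminus\{k\}}=y_{G\setminus\{k\}}\}
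\]
are summable. Indeed, \eqref{eq:lip} then follows by changing one coordinate at a time and passing to the limit. For finite alphabets and $G=\Z^d$, the corresponding equivalences are known, even under a weaker condition, by work of Makhmudov and Verbitskiy \cite{MV}.

\end{document}
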